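\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sha}{\mathrm{III}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\Av}{\mathbb{E}}

\begin{document}
\title[Selmer groups over $p$-extensions]{The Galois structure of Selmer groups of elliptic curves over $p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a non-CM elliptic curve $E$ over $\Q$ of arbitrary rank and a prime $p$ in an explicit set of density one. We study the Galois extensions $F/\Q$ with a given finite $p$-group $G$, possibly non-abelian, which ramify only at primes $\ell\neq p$ with $E(\Q_\ell)[p]=0$.
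\begin{itemize}
\item We determine, to any precision, which Iwasawa modules with $G$-action occur as Selmer groups over the cyclotomic tower of $F$. Descent and duality are the only constraints.
\item We list exactly the $\Z_p[G]$-modules which occur over $F$ itself with no growth of corank.
\item For abelian $G$, the whole Iwasawa module is distributed as the cokernel of a random skew-Hermitian matrix.
\item The algebraic $p$-adic $L$-function, known to any fixed precision, does not determine the structure of the Tate--Shafarevich group.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
\subsubsection{}
The Iwasawa main conjecture measures the size of a Selmer group, and Kurihara's refined Iwasawa theory \cite{kurihara} asks for its structure. For the group $\Sel(\Q,E[p^\infty])$, C.-H. Kim \cite{kim} gave the answer in terms of modular symbols. Over a Galois extension of $\Q$ the Selmer group is a module over a group ring. There is no theory of elementary divisors for such modules, and a basic question is which of them occur at all.

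Two constraints are known. The module must descend to the Selmer group over $\Q$, and global duality gives it a skew-Hermitian presentation \cite{organizing}. We prove that there is no other constraint, for a natural class of extensions with an arbitrary finite $p$-group as Galois group. No assumption is made on the rank, the Tate--Shafarevich group, the $\mu$-invariant or $p$-adic heights.

\subsubsection{}
Throughout, $E/\Q$ is an elliptic curve and $p\geq5$ is a prime such that
\begin{itemize}
\item[(H1)] the representation $G_\Q\to\mathrm{Aut}(E[p])$ is surjective,
\item[(H2)] $E$ has good ordinary reduction at $p$ and $a_p(E)\not\equiv1\pmod p$,
\item[(H3)] $E(\Q_v)[p]=0$ for every prime $v$ of bad reduction.
\end{itemize}
For a non-CM curve these hold for a set of primes $p$ of density one. Borrowing a word from \cite{stability}, we call a prime $\ell\neq p$ \textbf{silent} if $E(\Q_\ell)[p]=0$. A number field, or a homomorphism defined on $G_\Q$, is silent if it ramifies only at silent primes. A \textbf{$G$-extension} is a Galois extension $F/\Q$ with an isomorphism $\Gal(F/\Q)\simeq G$.

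Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$ and $\gamma$ a topological generator of $\Gamma=\Gal(\Q_\infty/\Q)$. Put
\[
\Lambda=\Z_p[[\Gamma]],\qquad J_n=(p^n,\gamma^{p^n}-1),\qquad\Lambda_n=\Lambda/J_n,\qquad r=\dim_{\F_p}\Sel(\Q,E[p]).
\]
For a finite $p$-group $G$ and a silent $G$-extension $F$, write $F_\infty=F\Q_\infty$ and
\[
X(F)=\Sel(F_\infty,E[p^\infty])^\vee ,
\]
where $(-)^\vee=\mathrm{Hom}(-,\Q_p/\Z_p)$. The contragredient action makes $X(F)$ a left $\Lambda[G]$-module.

Group rings carry the anti-involution $g^*=g^{-1}$. For a matrix $A$ we put $(A^*)_{ij}=(A_{ji})^*$, and $A$ is \textbf{skew-Hermitian} if $A^*=-A$. For $A\in M_r(R)$ we write $\coker A=R^r/R^rA$, using row vectors. A \textbf{lift} of a skew-Hermitian matrix along a surjection of group rings always means a skew-Hermitian lift.

\subsubsection{}
Our main result is the following classification.
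\begin{thm}\label{thm:main}
There is a skew-Hermitian matrix $A_E\in M_r(\Lambda)$ such that the following statements hold for every finite $p$-group $G$.
\begin{enumerate}
\item If $F$ is a silent $G$-extension, then $X(F)\simeq\coker A$ for some lift $A\in M_r(\Lambda[G])$ of $A_E$.
\item Suppose $G\neq1$. For every lift $A\in M_r(\Lambda[G])$ of $A_E$ and every $n\geq1$, there are infinitely many silent $G$-extensions $F$ with
\[
X(F)/J_n\simeq(\coker A)/J_n\quad\text{as $\Lambda[G]$-modules.}
\]
\end{enumerate}
\end{thm}
\begin{proof} See \S\ref{subsec:proof-main}. \end{proof}
Statement (1) is in the spirit of the organizing matrices of \cite{organizing,bmc}. The new content is the converse (2). There are only countably many fields $F$, so one cannot expect to omit $J_n$.

\subsection{Selmer groups over finite extensions}
At finite level the classification becomes exact. Write
\[
\Sel(\Q,E[p^\infty])\simeq(\Q_p/\Z_p)^{\rho}\oplus\bigoplus_i(\Z/p^{m_i})^{2},\qquad
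B_E=0_\rho\oplus\bigoplus_i\begin{pmatrix}0&p^{m_i}\\-p^{m_i}&0\end{pmatrix}
\]
with $m_i\geq1$, so that $B_E\in M_r(\Z_p)$.
\begin{thm}\label{thm:finite}
Let $G\neq1$ be a finite $p$-group and $Y$ a finitely generated $\Z_p[G]$-module of $\Z_p$-rank $\rho$. The following are equivalent.
\begin{enumerate}
\item $Y\simeq\Sel(F,E[p^\infty])^\vee$ for some silent $G$-extension $F$.
\item The same holds for infinitely many silent $G$-extensions $F$.
\item $Y\simeq\coker B$ for some lift $B\in M_r(\Z_p[G])$ of $B_E$.
\end{enumerate}
\end{thm}
\begin{proof} See \S\ref{subsec:proof-finite}. \end{proof}
By \cite[Cor. 1.6 and Thm. 1.8]{kim}, the Kurihara numbers of $E$ determine $\rho$ and the $m_i$. Hence they determine this list of modules for every $G$.

\subsection{The distribution of Iwasawa modules}
The lifts of $A_E$ to $\Lambda[G]$ form a torsor under a compact abelian group. Let $\mathbb{P}$ be its Haar probability measure.
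\begin{thm}\label{thm:distribution}
Let $G$ be a finite abelian $p$-group and $\mathcal{F}(y)$ the set of silent $G$-extensions ramified only at primes $\leq y$. For every $n\geq1$ and every finite $\Lambda_n[G]$-module $M$,
\[
\lim_{y\to\infty}\frac{\#\{F\in\mathcal{F}(y):X(F)/J_n\simeq M\}}{\#\mathcal{F}(y)}=\mathbb{P}\bigl((\coker A)/J_n\simeq M\bigr).
\]
\end{thm}
\begin{proof} See \S\ref{subsec:proof-distribution}. \end{proof}

\subsection{A question of Kim}
Kim asks whether the first few derivatives of the $p$-adic $L$-function determine the structure of $\sha(E/\Q)[p^\infty]$ \cite[Question 1.16(2)]{kim}. Over cyclic fields of degree $p$, the algebraic form of this question has a negative answer at every finite precision. Let $\mathfrak{m}$ be the maximal ideal of $\Lambda$, and let the subscript ${/\mathrm{div}}$ denote the quotient by the maximal divisible subgroup.
\begin{cor}\label{cor:question}
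Suppose $r\geq3$. For every $m\geq1$ there are cyclic fields $F_1,\dots,F_m$ of degree $p$ such that
\begin{enumerate}
\item the ideals $\mathrm{char}_\Lambda X(F_i)$ have generators which agree modulo $\mathfrak{m}^m$,
\item every $\Sel(F_i,E[p^\infty])$ has corank $\rho$, and
\item the groups $\sha(E/F_i)[p^\infty]_{/\mathrm{div}}$ have the same order and the same number of generators, but pairwise different exponents.
\end{enumerate}
\end{cor}
\begin{proof} See \S\ref{subsec:proof-question}. \end{proof}

\subsection{Comparison with related conjectures and results}
\subsubsection{Refined Iwasawa theory}
Skew-Hermitian presentations are due to Mazur--Rubin \cite{organizing}, building on Nekov\'a\v{r}'s Selmer complexes. Kurihara \cite{kurihara} constructs them from auxiliary primes, as we do in \S\ref{sec:matrices}, and Burns--Macias Castillo \cite{bmc} treat non-commutative group rings. The works \cite{kurihara,kim,angurel} compute higher Fitting ideals of a given Selmer group. They do not address which modules arise.

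\subsubsection{Inverse problems}
Large Selmer and Tate--Shafarevich groups in cyclic extensions are constructed in \cite{matsuno,cesnavicius}. The closest result to Corollary \ref{cor:question} known to us is \cite{cubic}. For one curve and $p=3$, it produces arbitrarily many isomorphism types of equal order and $3$-rank. For class groups, Ozaki \cite{ozaki} realized prescribed finite Iwasawa modules by varying the base field.

\subsubsection{Statistics}
Random matrix models were proposed for Selmer groups in \cite{bklpr} and for Iwasawa modules of class groups in \cite{ejv}. Smith \cite{smith} proved such a law for the $p^\infty$-Selmer groups of twists of order $p$ over a fixed number field. His family contains all twists and is ordered by height, so in those respects his theorem is much stronger than Theorem \ref{thm:distribution}. Our results concern the entire Iwasawa module and more general Galois groups. The ordering by largest ramified prime is that of \cite{kmr}.

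\subsubsection{The method}
We build $F$ one central layer at a time, following Scholz and Reichardt \cite[\S2.1]{serre-topics}. Twisting a central layer changes the presentation matrix by a polynomial map. Its leading multilinear terms are derivatives in tame directions, as Kurihara numbers are. We evaluate them by Frobenius elements in Heisenberg extensions, and the Cauchy--Schwarz inequality then gives equidistribution. The principle that iterated differences of Selmer data are governed by Frobenius elements is Smith's.

\subsubsection{What is not proved}
We obtain nothing on the finiteness of $\sha(E/\Q)$ or the Birch and Swinnerton-Dyer conjecture, and we do not settle Kim's question over $\Q$ itself. Extensions ramified at non-silent primes are not treated. Corollary \ref{cor:question} concerns characteristic ideals. Where the main conjecture is known, it applies to analytic $p$-adic $L$-functions up to units.

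\section{Selmer groups and skew-Hermitian matrices}\label{sec:matrices}
Let $T$ be the $p$-adic Tate module of $E$, and fix $n\geq1$. We say that a homomorphism on $G_\Q$ is \textbf{trivial at $v$} if it kills the decomposition groups at $v$.

\subsection{The image of Galois}
\subsubsection{}
By (H1) and Serre's lifting lemma \cite[IV.3.4]{serre-abelian}, $G_\Q$ surjects onto $\mathrm{Aut}(T)$. A \textbf{base field} is a finite solvable Galois extension $K_0/\Q$ containing $\mu_{p^{n+1}}$. Put $K=K_0(E[p^n])$. Since $\mathrm{SL}_2(\Z/p^n)$ is perfect,
\begin{equation}\label{eq:SL2}
\Gal(K/K_0)=\mathrm{SL}_2(\Z/p^n).
\end{equation}
The element $-1$ of this group is central in $\Gal(K/\Q)$, so $\HH^1(K/\Q,E[p])=0$. A good prime $\ell\ne p$ whose Frobenius acts on $E[p]$ as $-1$ is silent. Thus the set $\mathcal{P}(K_0)$ of silent primes which split completely in $K_0$ is infinite.

\subsubsection{}
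A \textbf{coefficient ring} is a pair $(R,\Psi)$. Here $R$ is a finite local $\Z/p^n$-algebra, possibly non-commutative, with residue field $\F_p$, and $\Psi:G_\Q\to1+\mathfrak{m}_R$ is a continuous homomorphism ramified only at $p$ and at silent primes. Every finite left $R$-module $N$ is a Galois module through $\Psi$, and all composition factors of $T\otimes N$ are $E[p]$.

The pair is \textbf{full} if $\Psi(G_\Q)$ generates $R$ additively. It is \textbf{involutive} if $R$ is given an anti-involution with $\Psi(\sigma)^*=\Psi(\sigma)^{-1}$. In the latter case $N^\vee$ is a left $R$-module by $(ay)(x)=y(a^*x)$, and this gives its usual Galois action.

\begin{lem}\label{lem:surjective}
Let $(R,\Psi)$ be full and $K_0$ a base field with $\Psi(G_{K_0})=1$. Let $c_1,\dots,c_r\in\HH^1(\Q,T\otimes R)$ have linearly independent images in $\HH^1(\Q,E[p])$. Then $(c_1,\dots,c_r):G_K\to(T\otimes R)^r$ is surjective.
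\end{lem}
\begin{proof}
The image is a $G_\Q$-stable subgroup. By \eqref{eq:SL2} it is stable under $\mathrm{End}(T)\otimes1$, and hence under $1\otimes\Psi(G_\Q)$. So it equals $T\otimes H$ for a left submodule $H\subseteq R^r$. If $H\neq R^r$, Nakayama's lemma gives a non-trivial linear combination of the reductions of the $c_i$ which vanishes on $G_K$. This contradicts $\HH^1(K/\Q,E[p])=0$.
\end{proof}

\subsection{Local conditions}
Let $N$ be a finite module over a coefficient ring.
\subsubsection{}
If $v$ is silent, local duality and the Euler characteristic formula give $\HH^i(\Q_v,E[p])=0$ for all $i$. Hence $\HH^i(\Q_v,T\otimes N)=0$.

At $p$ we have the filtration $0\to T^+\to T\to T^-\to0$ with $T^-$ unramified. By (H2), $\HH^0$ and $\HH^2$ of $T^\pm\otimes N$ over $\Q_p$ vanish. A class is \textbf{ordinary} if it dies in $\HH^1(\Q_p,T^-\otimes N)$. The ordinary classes form the subgroup $\HH^1(\Q_p,T^+\otimes N)$, of order $\#N$. Those for $N$ and $N^\vee$ are orthogonal under the local Tate pairing.

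\subsubsection{}
An \textbf{auxiliary prime} of level $n$ is a good prime $q\equiv1\pmod{p^{n+1}}$ whose Frobenius acts on $T/p^n$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in some basis. Let $e$ be the first basis vector and $\varepsilon:T/p^n\to\Z/p^n$ a surjection killing $e$. Fix a Frobenius element $\Fr_q$ and a generator $\sigma_q$ of tame inertia. If $\Psi$ is trivial at $q$, define $f_q,t_q:\HH^1(\Q_q,T\otimes N)\to N$ by
\[
f_q(c)=(\varepsilon\otimes1)\,c(\Fr_q),\qquad c(\sigma_q)=e\otimes t_q(c).
\]
By inflation and restriction, $(f_q,t_q)$ is an isomorphism onto $N^2$, and $\ker t_q$ is the unramified subgroup. Also $\ker f_q$ is the image of $\HH^1(\Q_q,e\otimes N)$.

For $N=\Z/p^n$ the Tate pairing is symmetric and perfect, and both kernels are isotropic. After rescaling $\varepsilon$ by a unit, we therefore have
\begin{equation}\label{eq:pairing}
\langle c,c'\rangle_q=\langle f_q(c),t_q(c')\rangle+\langle t_q(c),f_q(c')\rangle .
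\end{equation}
By bilinearity this holds for all $N$, with $c'\in\HH^1(\Q_q,T\otimes N^\vee)$ and the pairing $N\times N^\vee\to\Q_p/\Z_p$ on the right. These choices also serve at every lower level.

\subsection{Frames}
\subsubsection{}
Let $\Sigma$ be a finite set of auxiliary primes at which $\Psi$ is trivial. Let $\Sel^\Sigma(N)\subseteq\HH^1(\Q,T\otimes N)$ consist of the classes which are ordinary at $p$ and unramified at the non-silent primes outside $\Sigma\cup\{p\}$. Put $\Sel(N)=\Sel^\emptyset(N)$.

The functor $\Sel^\Sigma$ is left exact. Indeed, $\HH^0(\Q,T\otimes-)=0$, and injections are preserved by $\HH^1(\Q_p,T^-\otimes-)$ and by $\mathrm{Hom}(I_v,T\otimes-)$, where $I_v$ is an inertia group.

For a finite $p$-group $G$ and a silent homomorphism $\varphi:G_\Q\to G$, let $\Psi_\varphi$ be the induced map $G_\Q\to\Gamma\times G\to\Lambda_n[G]^\times$. Then $(\Lambda_n[G],\Psi_\varphi)$ is an involutive coefficient ring. It is full if $\varphi$ is surjective, because $\varphi$ is unramified at $p$.

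\begin{lem}\label{lem:control}
Let $F$ be a silent $G$-extension. Then
\[
X(F)/J_n\simeq\Sel(\Lambda_n[G])^\vee,\qquad X(F)/(\gamma-1)\simeq\Sel(F,E[p^\infty])^\vee ,
\]
where $\Lambda_n[G]$ acts on $\Sel(\Lambda_n[G])$ by right multiplication. In particular, $\Sel(\F_p)=\Sel(\Q,E[p])$.
\end{lem}
\begin{proof}
Let $F_n$ be the $n$-th layer of $F_\infty/F$. Since $E(F_\infty)[p]=0$, Shapiro's lemma gives
\[
\HH^1(\Q,T\otimes\Lambda_n[G])=\HH^1(F_n,E[p^n])=\HH^1(F_\infty,E[p^\infty])[J_n].
\]
We compare the local conditions. Above silent primes all local groups vanish. Above the other primes different from $p$, both conditions say that the class is unramified.

For $w\mid p$, the Kummer condition over $F_{\infty,w}$ is the kernel of the map to $\HH^1(F_{\infty,w},\widetilde E[p^\infty])$, where $\widetilde E$ is the reduction \cite[Prop. 2.4]{greenberg}. By (H2), $\widetilde E[p^\infty]$ has no non-zero invariants over $F_{\infty,w}$, so $\HH^1(F_{n,w},\widetilde E[p^n])$ injects into that group. This proves the first isomorphism.

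The second is Mazur's control theorem. Its local kernels have orders equal to the $p$-parts of the Tamagawa numbers over $F$ and, at $w\mid p$ with residue field $k_w$, of $\#\widetilde E(k_w)^2$ \cite[\S3]{greenberg}. They are trivial by (H2) and (H3).
\end{proof}

\subsubsection{}
A \textbf{frame} of level $n$ is a set $\Sigma=\{q_1,\dots,q_r\}$ of auxiliary primes of level $n$ such that $f=(f_{q_j})_j:\Sel(\F_p)\to\F_p^r$ is an isomorphism. We also write $t=(t_{q_j})_j$.

\begin{lem}\label{lem:frames}
There are frames which avoid any given finite set of primes and split completely in any given base field $K_0$.
\end{lem}
\begin{proof}
Choose $\tau\in G_{K_0}$ acting on $T/p^n$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $\sigma\in G_K$ and $c\in\Sel(\F_p)$ we have $\varepsilon c(\tau\sigma)=\varepsilon c(\tau)+\varepsilon c(\sigma)$. By Lemma \ref{lem:surjective} with $R=\F_p$, every linear form on $\Sel(\F_p)$ arises in this way. Apply the Chebotarev density theorem to a basis of linear forms.
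\end{proof}

\begin{prop}\label{prop:matrix}
Let $\Sigma$ be a frame and $(R,\Psi)$ a coefficient ring with $\Psi$ trivial at $\Sigma$.
\begin{enumerate}
\item For every finite left $R$-module $N$, the map $f:\Sel^\Sigma(N)\to N^r$ is an isomorphism.
\item There is a unique $A(\Psi)\in M_r(R)$ such that $t=A(\Psi)f$ on every $\Sel^\Sigma(N)$, in column notation. Its formation commutes with homomorphisms of coefficient rings.
\item If $(R,\Psi)$ is involutive, then $A(\Psi)$ is skew-Hermitian.
\item Let $F$ be a silent $G$-extension, given by $\varphi$, in which $\Sigma$ splits completely. Then $X(F)/J_n\simeq\coker A(\Psi_\varphi)$.
\end{enumerate}
\end{prop}
\begin{proof}
In the involutive case, global reciprocity and \eqref{eq:pairing} give
\begin{equation}\label{eq:reciprocity}
\langle f(c),t(c')\rangle+\langle t(c),f(c')\rangle=0\qquad\bigl(c\in\Sel^\Sigma(N),\ c'\in\Sel^\Sigma(N^\vee)\bigr).
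\end{equation}
Take $R=N=\F_p$ and let $c'$ run over $\Sel(\F_p)$. We obtain $t(c)=0$, so $\Sel^\Sigma(\F_p)=\Sel(\F_p)$. Thus $f$ is injective for $N=\F_p$, and then for all $N$ by left exactness.

The Greenberg--Wiles formula \cite[Thm. 2.19]{ddt} says that $\#\Sel^\Sigma(N)$ is the order of the dual Selmer group times $\prod_v\#L_v/\#\HH^0(\Q_v,T\otimes N)$, where $L_v$ is the local condition. (The global $\HH^0$ terms vanish.) The factor is $\#N$ at $p$ and at each $q_j$. It is $1/\#N$ at infinity and $1$ elsewhere. So $\#\Sel^\Sigma(N)\geq(\#N)^r$, which proves (1).

Let $c_i\in\Sel^\Sigma(R)$ be the class for which $f(c_i)$ is the $i$-th basis vector, and put $A(\Psi)_{ji}=t_{q_j}(c_i)$. For $s\in N^r$, the class $\sum_ic_is_i$ has $f=s$ and $t=A(\Psi)s$. This gives (2).

Now \eqref{eq:reciprocity} reads $\langle(A(\Psi)^*+A(\Psi))s,s'\rangle=0$ for all $s,s'$, which gives (3).

Finally, $\Sel(\Lambda_n[G])$ is the kernel of $A(\Psi_\varphi)$ on columns. The bimodule $\Lambda_n[G]$ is its own Pontryagin dual, so (4) follows from Lemma \ref{lem:control}.
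\end{proof}

\section{Tame derivatives and equidistribution}\label{sec:derivatives}
In this section $\Sigma$ is a frame, $(R,\Psi)$ is a full involutive coefficient ring with $\Psi$ trivial at $\Sigma$, and $A=A(\Psi)$. Fix a base field $K_0$ which contains the $p^n$-th roots of the primes in $\Sigma$ and satisfies $\Psi(G_{K_0})=1$.

Let $V$ be the group of continuous homomorphisms $G_\Q\to\Z/p^n$ ramified only in $\mathcal{P}(K_0)$. It is the direct sum of one copy of $\Z/p^n$ for each prime of $\mathcal{P}(K_0)$. If $v$ is a prime with $v^{1/p^n}\in K_0$, then $v$ is a $p^n$-th power modulo each prime of $\mathcal{P}(K_0)$, so every element of $V$ is trivial at $v$.

\subsection{The derivatives}
For $\psi_1,\dots,\psi_k\in V$ consider the involutive coefficient ring
\begin{equation}\label{eq:dual-numbers}
\Bigl(R[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2),\ \Psi\cdot\prod_i(1+x_i\psi_i)\Bigr),
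\end{equation}
where the $x_i$ are central and $x_i^*=-x_i$. Let $D(\psi_1,\dots,\psi_k)\in M_r(R)$ be the coefficient of $x_1\cdots x_k$ in its matrix. By functoriality, the other non-constant coefficients are the values of $D$ on subfamilies of the $\psi_i$.

The map $D$ is additive in each argument. To see this, replace $1+x_i\psi_i$ by $1+x\psi+x'\psi'$ with $(x,x')^2=0$, and specialize $(x,x')$ to $(x_i,0)$, $(0,x_i)$ and $(x_i,x_i)$.

We call an additive map $\lambda:M_r(R)\to\Q_p/\Z_p$ \textbf{intrinsic} if it vanishes on $A\,M_r(R)+M_r(R)A$.

\subsection{A reciprocity law for the first derivative}
\begin{prop}\label{prop:first}
Let $\lambda$ be intrinsic, and suppose that $\lambda(H)\neq0$ for some $H$ with $H^*=H$. Then $\lambda(D(\psi))\neq0$ for some $\psi\in V$.
\end{prop}
\begin{proof}
\emph{Step 1: two Selmer classes.} Let $N=\coker A$ and let $s\in N^r$ be the column of its standard generators. Then $As=0$, and $B\mapsto Bs$ identifies $M_r(R)/M_r(R)A$ with $N^r$. So
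\[
\lambda(B)=\langle Bs,s'\rangle
\]
for some $s'\in(N^\vee)^r$. Since $\lambda$ kills $A\,M_r(R)$, we have $As'=-A^*s'=0$. With $c_i$ as in the proof of Proposition \ref{prop:matrix}, we obtain classes
\[
b=\sum_ic_is_i\in\Sel(N),\qquad b'=\sum_jc_js'_j\in\Sel(N^\vee).
\]
All local invariants of $b\cup b'\in\HH^2(\Q,\mu_{p^n})$ vanish, so this Brauer class is zero. Hence it is zero in $\HH^2(G_S,\mu_{p^n})$ for some finite set $S$ of primes, where $G_S$ is the Galois group of the maximal extension unramified outside $S\cup\{\infty\}$. We take $S$ to contain $p$, $\Sigma$, the bad primes and the primes where $\Psi$ ramifies. Enlarging $K_0$ only shrinks $V$, so we may assume that $v^{1/p^n}\in K_0$ for all $v\in S$.

Choose $\sigma_0\in G_{K_0}$ acting as $-1$ on $T/p^n$. Since $\sigma_0-1$ is invertible on the coefficients, we can represent $b,b'$ by cocycles with $b(\sigma_0)=0$ and $b'(\sigma_0)=0$. Write $b\cup b'=\partial h$ for a continuous cochain $h:G_S\to\mu_{p^n}$. In additive notation,
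\begin{equation}\label{eq:heisenberg}
h(\sigma\tau)=h(\sigma)+\sigma h(\tau)-\langle b(\sigma),\sigma b'(\tau)\rangle .
\end{equation}

\emph{Step 2: the choice of a prime.} The matrices $u^*w+w^*u$, for row vectors $u,w\in R^r$, generate the group of Hermitian matrices because $p$ is odd. Choose $u,w$ with $\lambda(u^*w+w^*u)\neq0$.

Let $e_1,e_2$ be a basis of $T$, and use $\langle e_1,e_2\rangle$ to identify $\mu_{p^\infty}$ with $\Q_p/\Z_p$ as groups. By Lemma \ref{lem:surjective} there are $\sigma,\tau\in G_K$ with $c_i(\sigma)=e_1\otimes u_i$ and $c_i(\tau)=e_2\otimes w_i$ for all $i$. Both $b$ and $b'$ vanish on $\kappa=\sigma\tau\sigma^{-1}\tau^{-1}$, and \eqref{eq:heisenberg} gives
\[
h(\kappa)=\langle b(\tau),b'(\sigma)\rangle-\langle b(\sigma),b'(\tau)\rangle=-\lambda(u^*w+w^*u)\neq0 .
\]
Also $h(\sigma_0\kappa)=h(\sigma_0)+h(\kappa)$. So $h$ is non-zero on one of $\sigma_0$ and $\sigma_0\kappa$, while $b$ and $b'$ vanish on both.

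By the Chebotarev density theorem, there are a prime $\ell\in\mathcal{P}(K_0)$ outside $S$ and a Frobenius element $\Fr_\ell\in G_S$ with
\[
b(\Fr_\ell)=0,\qquad b'(\Fr_\ell)=0,\qquad h(\Fr_\ell)\neq0 .
\]
Let $\psi\in V$ be a surjective character of conductor $\ell$.

\emph{Step 3: reciprocity.} Use the ring \eqref{eq:dual-numbers} with $k=1$. Let $\widetilde b\in\Sel^\Sigma(N\oplus xN)$ be the class with $f(\widetilde b)=s$. Then $t(\widetilde b)=xD(\psi)s$. Represent $\widetilde b$ by a cocycle $b+xd$. The cocycle condition says $\partial d=-\psi\cup b$, so
\[
\xi=d\cup b'-\psi\cup h
\]
is a $2$-cocycle on $G_{S\cup\{\ell\}}$ with values in $\mu_{p^n}$. Its local invariants have sum zero, and they vanish outside $S\cup\{\ell\}$.

For $v\in S$ the character $\psi$ is trivial at $v$. Thus $d$ is locally a cocycle satisfying the local condition of $\Sel^\Sigma(N)$, and $\mathrm{inv}_v\,\xi=\langle d,b'\rangle_v$. This is zero for $v\notin\Sigma$. By \eqref{eq:pairing}, the sum over $v\in\Sigma$ is
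\[
\langle D(\psi)s,s'\rangle=\lambda(D(\psi)).
\]

On the decomposition group at $\ell$, the cocycles $b$ and $b'$ vanish. There $h$ is a non-zero unramified homomorphism, that is, the Kummer class of a unit which is not a $p^n$-th power. Since $\psi$ is totally ramified of order $p^n$ at $\ell$, we have $\mathrm{inv}_\ell\,\xi=-\mathrm{inv}_\ell(\psi\cup h)\neq0$. Hence $\lambda(D(\psi))\neq0$.
\end{proof}

\subsection{Higher derivatives}
Write $\mathbb{E}$ for an average over a finite set, and let $\mathbf{e}:\Q_p/\Z_p\to\mathbb{C}^\times$ be a faithful character.
\begin{prop}\label{prop:higher}
Let $k,m\geq1$. Let $\lambda$ be intrinsic, and suppose that $\lambda(H)\neq0$ for some $H$ with $H^*=(-1)^{k-1}H$. Then there are finite subgroups $V_1,\dots,V_k\subseteq V$ with
\[
0\leq\Av_{\delta\in V_1\times\dots\times V_k}\mathbf{e}\bigl(\lambda(D(\delta_1,\dots,\delta_k))\bigr)\leq kp^{-m}.
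\]
\end{prop}
\begin{proof}
We first choose $V_1,\dots,V_{k-1}$, free of rank $m$ over $\Z/p^n$ and ramified at disjoint sets of primes, such that
\begin{equation}\label{eq:lower}
D\bigl((\delta_i)_{i\in W}\bigr)=0\quad\text{for all }\emptyset\neq W\subseteq\{1,\dots,k-1\}\text{ and all }\delta_i\in V_i .
\end{equation}
Suppose $V_1,\dots,V_{i-1}$ have been chosen. The conditions with $\max W=i$ are finite in number and additive in $\delta_i$, so they define a subgroup of finite index in $V$. A subgroup of index $p^c$ in $(\Z/p^n)^a$ contains a free submodule of rank $a-c$. Hence $V_i$ exists.

Now let $\delta_i\in V_i\setminus pV_i$ for $i<k$, and let $(R',\Psi')$ be the ring \eqref{eq:dual-numbers} for $\delta_1,\dots,\delta_{k-1}$. Each $\delta_i$ is totally ramified of order $p^n$ at some prime where $\Psi$ and the other $\delta_j$ are unramified. So $1+x_i\in\Psi'(G_\Q)$, and $(R',\Psi')$ is full. By \eqref{eq:lower} we have $A(\Psi')=A$.

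Let $\lambda'$ be $\lambda$ applied to the coefficient of $x_1\cdots x_{k-1}$. Then $\lambda'$ is intrinsic for $(R',\Psi')$, and it does not vanish on the Hermitian matrix $x_1\cdots x_{k-1}H$. Apply Proposition \ref{prop:first}, with $K_0$ enlarged so as to trivialize $\Psi'$. We obtain $\psi\in V$ with $\lambda(D(\delta_1,\dots,\delta_{k-1},\psi))\neq0$.

Let $V_k$ be generated by one such $\psi$ for each tuple $(\delta_1,\dots,\delta_{k-1})$ as above. The average over $\delta_k$ is always $0$ or $1$, and it is $0$ unless $\delta_i\in pV_i$ for some $i<k$. The bound follows.
\end{proof}

\subsection{Twisting a central layer}
Let $G$ be a finite $p$-group of exponent dividing $p^n$ and $Z$ a central subgroup. Let $\overline\varphi:G_\Q\to G/Z$ be surjective, silent and trivial at $\Sigma$. We apply the above to $(R,\Psi)=(\Lambda_n[G/Z],\Psi_{\overline\varphi})$.

Let $I$ be the kernel of $\Lambda_n[G]\to R$. It is nilpotent and is generated by the central elements $z-1$ with $z\in Z$. Let $\mathcal{A}$ be the set of lifts of $A$ to $\Lambda_n[G]$. The group $1+M_r(I)$ acts on $\mathcal{A}$ by $B\mapsto PBP^*$, and this action preserves the isomorphism class of the cokernel.

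\begin{prop}\label{prop:equidistribution}
Let $\theta:\mathcal{A}\to\mathbb{C}$ be invariant under this action, and let $\epsilon>0$. There is a finite group $\Phi$ of characters $G_\Q\to Z$, ramified only in $\mathcal{P}(K_0)$, such that
\[
\Bigl|\Av_{\chi\in\Phi}\theta\bigl(A(\Psi_{\varphi\chi})\bigr)-\Av_{B\in\mathcal{A}}\theta(B)\Bigr|<\epsilon
\]
for every silent homomorphism $\varphi:G_\Q\to G$ which lifts $\overline\varphi$ and is trivial at $\Sigma$.
\end{prop}
Since the bound is uniform in $\varphi$, it persists when $\Phi$ is enlarged.
\begin{proof}
Let $\mathcal{H}_k$ be the group of skew-Hermitian matrices with entries in $I^k$. Fix $B_0\in\mathcal{A}$, so that $\mathcal{A}=B_0+\mathcal{H}_1$, and expand
\[
\theta(B)=\sum_{\eta\in\mathcal{H}_1^\vee}\widehat\theta(\eta)\,\mathbf{e}(\eta(B-B_0)).
\]
The term $\eta=0$ is the average of $\theta$. It suffices to treat each $\eta\neq0$ with $\widehat\theta(\eta)\neq0$ separately, and then to take the group generated by the resulting groups $\Phi$. Let $k\geq1$ be the integer with $\eta(\mathcal{H}_k)\neq0$ and $\eta(\mathcal{H}_{k+1})=0$.

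\emph{Step 1: an intrinsic functional.} For $U\in M_r(I^k)$ and $B\in\mathcal{A}$ we have
\[
(1+U)B(1+U)^*\equiv B+UB_0+B_0U^*\pmod{\mathcal{H}_{k+1}}.
\]
The average of $\theta$ over translations by $\mathcal{H}_{k+1}$ is still invariant under $1+M_r(I)$, and it has the same Fourier coefficient at $\eta$. By the congruence above it is invariant under translation by $UB_0+B_0U^*$. Therefore
\begin{equation}\label{eq:gauge}
\eta(UB_0+B_0U^*)=0\qquad(U\in M_r(I^k)).
\end{equation}

For $z_1,\dots,z_k\in Z$ put $\omega=\prod_i(z_i-1)$. For $H\in M_r(R)$ define
\[
\lambda(H)=\eta\Bigl(\tfrac12\bigl(\widetilde H\omega-(\widetilde H\omega)^*\bigr)\Bigr),
\]
where $\widetilde H$ is any preimage of $H$ in $M_r(\Lambda_n[G])$. As the $z_i$ vary, the products $\widetilde H\omega$ generate $M_r(I^k)$ additively. So we can choose the $z_i$ with $\lambda\neq0$.

Since $\omega^*\equiv(-1)^k\omega\pmod{I^{k+1}}$, we have $\lambda(H^*)=(-1)^{k-1}\lambda(H)$. Hence $\lambda(H)\ne0$ for some $H$ with $H^*=(-1)^{k-1}H$. By \eqref{eq:gauge}, $\lambda$ kills $M_r(R)A$. Taking adjoints shows that it kills $A\,M_r(R)$. Thus Proposition \ref{prop:higher} applies, and it gives subgroups $V_1,\dots,V_k$ for any chosen $m$.

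\emph{Step 2: iterated differences.} Let $\varphi'$ be any silent lift of $\overline\varphi$ which is trivial at $\Sigma$. For $\delta_i\in V_i$ and $W\subseteq\{1,\dots,k\}$, put $\varphi'_W=\varphi'\prod_{i\in W}z_i^{\delta_i}$. We claim that
\begin{equation}\label{eq:box}
\sum_W(-1)^{k-\#W}A(\Psi_{\varphi'_W})\equiv D(\delta_1,\dots,\delta_k)\,\omega\pmod{M_r(I^{k+1})}.
\end{equation}
Consider the coefficient ring
\[
\Bigl(\Lambda_n[G][y_1,\dots,y_k]/\bigl((1+y_i)^{p^n}-1\bigr)_i,\ \Psi_{\varphi'}\prod_i(1+y_i)^{\delta_i}\Bigr),
\]
and represent its matrix by a polynomial in the $y_i$. Substituting $y_i=z_i-1$ for $i\in W$ and $y_i=0$ otherwise gives $A(\Psi_{\varphi'_W})$. The alternating sum retains only the monomials divisible by $y_1\cdots y_k$. Modulo $I^{k+1}$, only the coefficient of $y_1\cdots y_k$ modulo $I$ contributes. The map $y_i\mapsto x_i$ to the ring \eqref{eq:dual-numbers} identifies that coefficient with $D(\delta_1,\dots,\delta_k)$. This proves \eqref{eq:box}.

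The left side of \eqref{eq:box} lies in $\mathcal{H}_k$, and $\eta$ takes the value $\lambda(D(\delta))$ on it.

\emph{Step 3: Cauchy--Schwarz.} For $v\in V_1\times\dots\times V_k$ put
\[
\varphi_v=\varphi\prod_iz_i^{v_i},\qquad g(v)=\mathbf{e}\bigl(\eta(A(\Psi_{\varphi_v})-B_0)\bigr).
\]
Apply the Cauchy--Schwarz inequality once in each variable, as for the box norms of Gowers. Writing $\delta_W$ for $\delta$ with the coordinates outside $W$ replaced by zero, we get
\[
\Bigl|\Av_vg(v)\Bigr|^{2^k}\leq\Av_{v,\delta}\prod_Wg(v+\delta_W)^{(-1)^{k-\#W}}=\Av_\delta\mathbf{e}(\lambda(D(\delta)))\leq kp^{-m}.
\]
Take $\Phi=\{\prod_iz_i^{v_i}\}$ with $m$ large.
\end{proof}

\section{The classification: Proofs of Theorems \ref{thm:main} and \ref{thm:distribution}}
\subsection{Embedding problems with silent ramification}
\begin{lem}\label{lem:kummer}
Let $L/\Q$ be a finite Galois $p$-extension, $S$ a finite set of primes, and $(a_v)\in(\Z/p^n)^S$. There are a silent prime $\ell\notin S$ which splits completely in $L(\mu_{p^n})$, and a character $\psi:G_\Q\to\Z/p^n$ of conductor dividing $\ell$, such that $\psi(\Fr_v)=a_v$ for all $v\in S$.
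\end{lem}
\begin{proof}
The field $L'=L(\mu_{p^{n+1}})$ is nilpotent over $\Q$. If $a\in\Q^\times$ is not a $p$-th power, the splitting field of $x^p-a$ is not nilpotent. Hence the primes of $S$ are independent in $L'^\times/(L'^\times)^p$.

Put $K_0=L'(v^{1/p^n}:v\in S)$. By Kummer theory, $\Gal(K_0/L')=(\mu_{p^n})^S$. By \eqref{eq:SL2}, each element of this group extends to an element acting as $-1$ on $E[p^n]$. Choose $\ell$ by the Chebotarev density theorem, and take for $\psi$ the $p^n$-th power residue symbol.
\end{proof}

We call a silent homomorphism $\varphi:G_\Q\to G$ \textbf{Scholz} if every ramified prime is $\equiv1\pmod{p^n}$ and its decomposition and inertia groups have the same image. This image is then cyclic. The next lemma is the Scholz--Reichardt argument \cite[\S2.1]{serre-topics} with our side conditions.

\begin{lem}\label{lem:scholz}
Let $G$ be a $p$-group of exponent dividing $p^n$, $Z$ a central subgroup of order $p$, and $S$ a finite set of auxiliary primes. Every Scholz homomorphism $\overline\varphi:G_\Q\to G/Z$ which is trivial at $S$ lifts to a Scholz homomorphism to $G$ which is trivial at $S$.
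\end{lem}
\begin{proof}
The obstruction to lifting lies in $\HH^2(\Q,\Z/p)$. This group injects into the product of its localizations, as one sees by restricting to $\Q(\mu_p)$. There is no local obstruction at unramified places. At a ramified prime $\ell\equiv1\pmod{p^n}$, local class field theory shows that $\overline\varphi$ is locally $\overline g^{\,\alpha}$ for some $\overline g\in G/Z$ and some character $\alpha$ with values in $\Z/p^n$. This lifts to $g^\alpha$. So a global lift $\varphi$ exists.

After twisting by a Dirichlet character with values in $Z$, we may assume that $\varphi$ is unramified wherever $\overline\varphi$ is. For each $v$ which lies in $S$ or is ramified, choose a Frobenius element with $\overline\varphi(\Fr_v)=1$. Apply Lemma \ref{lem:kummer} to the field cut out by $\varphi$, and reduce modulo $p$. We obtain $\chi:G_\Q\to Z$ with $\chi(\Fr_v)=\varphi(\Fr_v)^{-1}$ for these $v$.

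Then $\varphi\chi$ is trivial at $S$ and satisfies the Scholz condition at the old ramified primes. If $\chi$ ramifies at the new prime, the decomposition and inertia groups there both have image $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof-main}
\subsubsection{}
For a frame $\Sigma$ of level $n$, let $A_\Sigma\in M_r(\Lambda_n)$ be the matrix attached to the trivial group.
\begin{prop}\label{prop:realization}
Let $G\neq1$ be a $p$-group of exponent dividing $p^n$, and let $S\supseteq\Sigma$ be a finite set of auxiliary primes. Let $B\in M_r(\Lambda_n[G])$ be a lift of $A_\Sigma$. There are infinitely many surjective Scholz homomorphisms $\varphi:G_\Q\to G$, trivial at $S$, such that $A(\Psi_\varphi)=PBP^*$ for some $P\in\mathrm{GL}_r(\Lambda_n[G])$.
\end{prop}
\begin{proof}
Let $Z$ be a central subgroup of order $p$ and $\overline B$ the image of $B$ over $G/Z$. By induction, or trivially if $G=Z$, there is a surjective Scholz homomorphism $\overline\varphi$ to $G/Z$, trivial at $S$, with $A(\Psi_{\overline\varphi})=\overline P\,\overline B\,\overline P^*$. Lift $\overline P$ to an invertible matrix $P$ and replace $B$ by $PBP^*$. Then $B$ lies in the set $\mathcal{A}$ of lifts of $A(\Psi_{\overline\varphi})$.

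Let $\varphi_0$ be a lift of $\overline\varphi$ given by Lemma \ref{lem:scholz}. Take a base field $K_0$ containing the field cut out by $\varphi_0$, together with $v^{1/p^n}$ for every $v$ which lies in $S$ or ramifies in that field.

Let $\chi:G_\Q\to Z$ be ramified only in $\mathcal{P}(K_0)$. Then $\chi$ is trivial at all these $v$. At a prime where $\chi$ ramifies, $\varphi_0$ is trivial and inertia maps onto $Z$. So $\varphi_0\chi$ is Scholz and trivial at $S$.

Apply Proposition \ref{prop:equidistribution} to the indicator function of the orbit of $B$. For arbitrarily large groups $\Phi$, a proportion of the $\chi\in\Phi$ bounded away from zero has $A(\Psi_{\varphi_0\chi})$ in this orbit. Only finitely many lifts of $\overline\varphi$ fail to be surjective, since such lifts correspond to sections of $G\to G/Z$. The result follows.
\end{proof}

\subsubsection{}
Let $\mathcal{M}(\Sigma)$ be the set of isomorphism classes of cokernels of lifts of $A_\Sigma$ to $\Lambda_n[G]$. When the exponent of $G$ divides $p^n$, we claim that
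\begin{equation}\label{eq:sets}
\mathcal{M}(\Sigma)=\{X(F)/J_n:F\text{ a silent $G$-extension}\}.
\end{equation}
For $G=1$ this is Proposition \ref{prop:matrix}(4). For $G\neq1$, the inclusion $\subseteq$ follows from Propositions \ref{prop:realization} and \ref{prop:matrix}(4).

Conversely, let $F$ be given. By Lemma \ref{lem:frames} there is a frame $\Sigma'$ which splits completely in $F$, so $X(F)/J_n\in\mathcal{M}(\Sigma')$. Apply Proposition \ref{prop:realization} to the frame $\Sigma'$ with $S=\Sigma\cup\Sigma'$. It gives a field $F'$ in which $\Sigma$ splits completely and for which $X(F')/J_n\simeq X(F)/J_n$. Hence this module lies in $\mathcal{M}(\Sigma)$.

\subsubsection{}
Choose a frame $\Sigma_n$ of level $n$ for each $n$. By compactness there is a skew-Hermitian $A_E\in M_r(\Lambda)$ such that, for each $n$, we have $A_E\equiv A_{\Sigma_{n'}}\pmod{J_n}$ for some $n'\geq n$. A frame of level $n'$ is also a frame of level $n$. Thus $A_E$ modulo $J_n$ is the matrix of a frame of level $n$, for every $n$.

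It suffices to prove Theorem \ref{thm:main}(2) for large $n$, where it follows from Propositions \ref{prop:realization} and \ref{prop:matrix}(4).

For (1), consider the pairs consisting of a lift $B$ of $A_E\bmod J_n$ to $\Lambda_n[G]$ and an isomorphism $\coker B\simeq X(F)/J_n$. By \eqref{eq:sets} they form an inverse system of non-empty finite sets. A point of the inverse limit gives the required matrix and isomorphism. \qed

\subsection{Proof of Theorem \ref{thm:distribution}}\label{subsec:proof-distribution}
We may assume that $r\geq1$ and that $p^n$ kills $G$. Let $\Phi(y)$ be the group of all silent characters $G_\Q\to G$ ramified only at primes $\leq y$. It has a direct factor $G$ for each silent prime $\ell\leq y$ with $\ell\equiv1\pmod{p^n}$. So the proportion of surjective characters tends to $1$, and we may average over $\Phi(y)$.

Choose pairwise disjoint frames $\Sigma^{(1)},\dots,\Sigma^{(m)}$ of level $n$, the first of which has matrix $A_E\bmod J_n$. Let $S$ be their union. Let $\mu_i$ be the law of the cokernel of a uniformly random lift of $A_{\Sigma^{(i)}}$. By Lemma \ref{lem:kummer}, the homomorphism
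\[
\Phi(y)\to G^S,\qquad\varphi\mapsto(\varphi(\Fr_q))_{q\in S}
\]
is surjective for large $y$.

Consider a fibre whose characters are trivial at $\Sigma^{(i)}$. Apply Proposition \ref{prop:equidistribution} with $Z=G$ and a base field containing $q^{1/p^n}$ for all $q\in S$. For large $y$ the fibre is a union of cosets of the resulting group $\Phi$. Hence the law of $X(F)/J_n$ on this fibre tends to $\mu_i$.

The fibre over the identity is trivial at every frame, so $\mu_1=\dots=\mu_m$. The fibres which are trivial at none of the frames make up a proportion $(1-(\#G)^{-r})^m$ of $\Phi(y)$. Let $m\to\infty$. \qed

\section{Finite layers: Proofs of Theorem \ref{thm:finite} and Corollary \ref{cor:question}}
For a matrix $A$ over $\Lambda$ or $\Lambda[G]$, write $A(0)$ for its specialization at $\gamma=1$.

\subsection{Proof of Theorem \ref{thm:finite}}\label{subsec:proof-finite}
The matrix $A_E(0)$ is alternating, and its cokernel is $\Sel(\Q,E[p^\infty])^\vee$. By the normal form for alternating matrices over $\Z_p$, we may replace $A_E$ by some $PA_EP^*$ and assume that $A_E(0)=B_E$. Then (1) implies (3) by Theorem \ref{thm:main}(1) and Lemma \ref{lem:control}. Clearly (2) implies (1).

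If $B$ lifts $B_E$, then $A=A_E+B-B_E$ lifts $A_E$ and has $A(0)=B$. So (3) implies (2) by Theorem \ref{thm:main}(2) and the next lemma.

\begin{lem}\label{lem:rigid}
Let $A\in M_r(\Lambda[G])$ be a lift of $A_E$ such that $Y=\coker A(0)$ has $\Z_p$-rank $\rho$. If $n$ is large and $F$ is a silent $G$-extension with $X(F)/J_n\simeq(\coker A)/J_n$, then $Y'=\Sel(F,E[p^\infty])^\vee$ is isomorphic to $Y$ over $\Z_p[G]$.
\end{lem}
\begin{proof}
Suppose $p^a$ kills $Y_{\mathrm{tors}}$, and let $n>2a$. We have $Y/p^n\simeq Y'/p^n$, and the coinvariants $Y_G$ and $Y'_G$ both have rank $\rho$. It follows that $Y\simeq Y'$ as $\Z_p$-modules, and that $G$ acts trivially on both modules modulo torsion.

The induced isomorphism $Y/p^{n-a}\simeq Y'/p^{n-a}$ carries $Y_{\mathrm{tors}}$ onto $Y'_{\mathrm{tors}}$. So it lifts to a $\Z_p$-linear isomorphism $\beta:Y\to Y'$. For $g\in G$ and $y\in Y$, the element $\beta(gy)-g\beta(y)$ lies in $Y'_{\mathrm{tors}}\cap p^{n-a}Y'=0$.
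\end{proof}

\subsection{Proof of Corollary \ref{cor:question}}\label{subsec:proof-question}
\subsubsection{}
Let $G$ be cyclic of order $p$. Let $\zeta$ be a primitive $p$-th root of unity, $\mathcal{O}=\Z_p[\zeta]$ and $\varpi=\zeta-\zeta^{-1}$, so that $\varpi^*=-\varpi$. The ring $\Lambda[G]$ is the fibre product of $\Lambda$ and $\Lambda\otimes\mathcal{O}$ over $\Lambda/p$. Hence a lift of $A_E$ is the same as a skew-Hermitian matrix over $\Lambda\otimes\mathcal{O}$ which reduces to $\overline A=A_E\bmod p$.

Put $u=\gamma-\gamma^{-1}$, so that $\Lambda/p=\F_p[[u]]$ and $u^*=-u$. The map $w\mapsto u\,w\overline Aw^*$ is a quadratic form in $2r\geq6$ variables over the local field $\F_p((u^2))$, so it has a non-trivial zero. Take a primitive zero $w$. Choose a basis whose second vector is $w$ and whose last $r-1$ vectors are orthogonal to $w$.

After the corresponding change of $A_E$, the second row and column of $\overline A$ vanish except in their first entries. Since $\overline A(0)=0$, we can lift $\overline A$ to a skew-Hermitian $A'\in M_r(\Lambda)$ of the same shape with $A'(0)=0$.

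For odd integers $a,c$ with $p\leq c\leq a$, put
\[
C_c=\begin{pmatrix}\varpi^c&\varpi^a\\ \varpi^a&0\end{pmatrix}\oplus\varpi^a1_{r-2}.
\]
Let $A_c\in M_r(\Lambda[G])$ be the lift of $A_E$ corresponding to $A'+C_c$. The $(1,1)$ cofactor of $A'+C_c$ is zero. So the determinant of $A_c$ over $\Lambda$,
\[
\mathcal{L}=\det A_E\cdot\mathrm{N}_{\mathcal{O}/\Z_p}\det(A'+C_c),
\]
does not depend on $c$.

\subsubsection{}
Let $Y_c=\coker A_c(0)$. The augmentation ideal of $\Z_p[G]$ is isomorphic to $\mathcal{O}$, and the kernel of $A_c(0)$ maps isomorphically onto $p\ker A_E(0)$. The snake lemma therefore gives an exact sequence
\[
0\to\F_p^{\rho}\to\mathcal{O}/\varpi^c\oplus\mathcal{O}/\varpi^{2a-c}\oplus(\mathcal{O}/\varpi^a)^{r-2}\to Y_c\to\coker A_E(0)\to0 .
\]
Thus $Y_c$ has rank $\rho$, and the order of its torsion subgroup does not depend on $c$. The exponent of that subgroup is $p^{(2a-c)/(p-1)+O(1)}$, with an error depending only on $E$ and $p$. Since $c\geq p$, the matrix $A_c(0)$ modulo $p$ does not depend on $c$, and so neither does $\dim Y_c/p$.

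Take $a$ large, and choose $m$ values of $c$ for which these exponents are different. For each of them, Theorem \ref{thm:main}(2) gives a field $F$ with $X(F)/J_n\simeq(\coker A_c)/J_n$. If $n$ is large, Lemma \ref{lem:rigid} gives assertions (2) and (3).

By Theorem \ref{thm:main}(1), $X(F)$ has a square presentation over $\Lambda$. Its characteristic ideal is therefore its Fitting ideal, whose image in the local ring $\Lambda_n$ is generated by $\mathcal{L}$. So it has a generator congruent to $\mathcal{L}$ modulo $J_n$. Assertion (1) follows once $J_n\subseteq\mathfrak{m}^m$. \qed

\section{Examples}
\begin{enumerate}
\item Let $E$ be the curve $y^2+y=x^3-x$ of conductor $37$, and let $p=5$. Here $a_5=-2$ and (H1)--(H3) hold. The curve has rank one and trivial Tate--Shafarevich group, so $B_E=(0)$.

Let $G\neq1$ be any finite $5$-group. By Theorem \ref{thm:finite}, the dual Selmer groups of rank one over silent $G$-extensions are exactly the modules $\Z_5[G]/\Z_5[G]b$ of rank one with $b^*=-b$.

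If $G$ has order $5$, a non-zero skew element generates $I^{2j+1}$ for some $j\geq0$, where $I$ is the augmentation ideal. By Theorem \ref{thm:distribution}, a proportion $4/5^{j+1}$ of the silent cyclic quintic fields has
\[
\sha(E/F)[5^\infty]\simeq\Z[\zeta_5]/(1-\zeta_5)^{2j}.
\]
\item Let $E$ be the curve $y^2+y=x^3-7x+6$ of conductor $5077$ and rank three, and let $p=7$. Here $a_7=-4$ and (H1)--(H3) hold. Since $r\geq3$, Corollary \ref{cor:question} applies.
\end{enumerate}

\begin{thebibliography}{BKLPR15}
\bibitem[Ang26]{angurel} A. Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.
\bibitem[BKLPR15]{bklpr} M. Bhargava, D. Kane, H. W. Lenstra, B. Poonen and E. Rains, \emph{Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves}, Camb. J. Math. \textbf{3} (2015), 275--321.
\bibitem[BMC14]{bmc} D. Burns and D. Macias Castillo, \emph{Organising matrices for arithmetic complexes}, Int. Math. Res. Not. IMRN (2014), 2814--2883.
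\bibitem[\v{C}es14]{cesnavicius} K. \v{C}esnavi\v{c}ius, \emph{$p$-Selmer growth in extensions of degree $p$}, arXiv:1408.1151.
\bibitem[DDT95]{ddt} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics 1995, International Press, 1--154.
\bibitem[EJV11]{ejv} J. Ellenberg, S. Jain and A. Venkatesh, \emph{Modeling $\lambda$-invariants by $p$-adic random matrices}, Comm. Pure Appl. Math. \textbf{64} (2011), 1243--1262.
\bibitem[Gre99]{greenberg} R. Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. 1716, Springer, 1999, 51--144.
\bibitem[Kim22]{kim} C.-H. Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv preprint, first version March 2022.
\bibitem[KMR13]{kmr} Z. Klagsbrun, B. Mazur and K. Rubin, \emph{Disparity in Selmer ranks of quadratic twists of elliptic curves}, Ann. of Math. \textbf{178} (2013), 287--320.
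\bibitem[Kur14]{kurihara} M. Kurihara, \emph{Refined Iwasawa theory for $p$-adic representations and the structure of Selmer groups}, M\"unster J. Math. \textbf{7} (2014), 149--223.
\bibitem[Mat09]{matsuno} K. Matsuno, \emph{Elliptic curves with large Tate--Shafarevich groups over a number field}, Math. Res. Lett. \textbf{16} (2009), 449--461.
\bibitem[MR05]{organizing} B. Mazur and K. Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005), 504--546.
\bibitem[MR18]{stability} B. Mazur and K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. \textbf{140} (2018), 571--616.
\bibitem[Oza04]{ozaki} M. Ozaki, \emph{Construction of $\Z_p$-extensions with prescribed Iwasawa modules}, J. Math. Soc. Japan \textbf{56} (2004), 787--801.
\bibitem[Ser68]{serre-abelian} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.
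\bibitem[Ser92]{serre-topics} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.
\bibitem[Smi22]{smith} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, II}, arXiv:2207.05674 and arXiv:2207.05143.
\bibitem[TS26]{cubic} \emph{Tate--Shafarevich groups in cyclic cubic extensions of equal discriminant}, preprint, arXiv:2612.32072.
\end{thebibliography}
\end{document}
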